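\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\M{{\mathcal{M}}}
\def\Zc{{\mathcal{Z}}}
\def\Sb{{\overline{S}}}
\def\Mb{{\overline{M}}}
\def\p{{\mathfrak{p}}}
\def\PP{{\mathfrak{P}}}
\def\aa{{\mathfrak{a}}}
\def\bb{{\mathfrak{b}}}
\def\mm{{\mathfrak{m}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The division theorem from any member of a triple}
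\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\A,\A',\A^H)$ be a triple of hyperplane arrangements such that $\chi(\A^H;t)$ divides $\chi(\A;t)$. Abe's division theorem says that all three are free if $\A^H$ is free. We prove that the freeness of any one of the three is enough. This settles Abe's modified Orlik conjecture and his conjecture on additions, and it holds for multiarrangements too. We also allow non-free restrictions: under the $b_2$-equality, the freeness of $\A$ is decided by $\chi(\A;t)$ and the graded Betti numbers of $D(\A^H)$. Finally, we show that division forces the three projective dimensions to agree when $\pd\A\le1$, and that this fails for every larger value of $\pd\A$.
\end{abstract}

\section{Main results}

Let $\K$ be any field, $V=\K^\ell$ with $\ell\ge3$, and $S=\K[x_1,\ldots,x_\ell]$. An \textbf{arrangement} $\A$ is a finite set of linear hyperplanes $L=\ker\alpha_L$ in $V$. It is \textbf{free} with \textbf{exponents} $(d_1,\ldots,d_\ell)$ if
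\[
D(\A):=\{\theta\in\Der S\mid\theta(\alpha_L)\in S\alpha_L\ (\forall L\in\A)\}
\]
is isomorphic to $\bigoplus_iS(-d_i)$. We write $\chi(\A;t)$ for the characteristic polynomial. Fix $H\in\A$ and put $\alpha:=\alpha_H$ and $\Sb:=S/(\alpha)$. The deletion $\A':=\A\setminus\{H\}$ and the restriction $\A^H:=\{L\cap H\mid L\in\A'\}$ form with $\A$ a \textbf{triple}, and $\chi(\A;t)=\chi(\A';t)-\chi(\A^H;t)$.

Terao's addition-deletion theorem \cite{T} starts from two free members of a triple. Abe's division theorem \cite[Theorem 1.1]{A1} starts from only one: if $\A^H$ is free and $\chi(\A^H;t)$ divides $\chi(\A;t)$, then $\A$ is free, and hence so is $\A'$. Abe then asked whether one may start from the other members. The statement for $\A$ is his \textbf{modified Orlik conjecture} (\cite{A2}, \cite[\S4]{A3}), which he proved for $\ell\le4$. The statement for $\A'$ is part (1) of the conjecture in \cite[\S3]{A4}. For general $\ell$, the results of \cite{A3,A4} assume division for the localizations at \emph{all} flats contained in $H$. Our first result shows that the one global division suffices.

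\begin{theorem}[Division theorem for triples]\label{simple}
Assume that $\chi(\A^H;t)$ divides $\chi(\A;t)$. If one of $\A$, $\A'$, $\A^H$ is free, then all three are free.
\end{theorem}

We prove it for multiarrangements, whose definitions are recalled in \S2. Let $\M=(\A,m)$ be a multiarrangement. Let $\M'$ be obtained by lowering $m(H)$ by one, and let $\M''=(\A^H,m^*)$ be the Euler restriction of \cite{ATW2}. For $m\equiv1$ these are $\A$, $\A'$ and $\A^H$.

\begin{theorem}\label{multi}
Assume that $\chi(\M'';t)$ divides $\chi(\M;t)$ or $\chi(\M';t)$. If one of $\M$, $\M'$, $\M''$ is free, then all three are free.
\end{theorem}

The deletion-restriction formula fails for multiarrangements \cite[\S5]{ATW1}, so we keep track of two divisions. Freeness criteria for multiarrangements that use a heavy or locally heavy hyperplane are given in \cite{AK1,AK2}. Here $m(H)$ is arbitrary.

Theorem \ref{multi} comes from a description of the remainders. Put $d:=|m|-|m^*|$ and
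\[
R:=\chi(\M;t)-(t-d)\chi(\M'';t),\qquad
R':=\chi(\M';t)-(t-d+1)\chi(\M'';t).
\]
Let $r_j$ be the coefficient of $t^{\ell-j}$ in $R$. The condition $r_2=0$ is called the \textbf{$b_2$-equality}. For $m\equiv1$ we have $R=R'$, and the condition reads $b_2(\A)=b_2(\A^H)+d\,|\A^H|$, where $b_2$ is the second Betti number.

\begin{theorem}[Remainder theorem]\label{remainder}
\leavevmode
\begin{itemize}
\item[(1)] $R$ and $R'$ have degree at most $\ell-2$, and both have the coefficient $r_2\ge0$ at $t^{\ell-2}$. If $\M''$ is free and $r_2=0$, then $\M$ and $\M'$ are free.
\item[(2)] Assume that $\M$ is free and $\M'$ is not. Let $c$ be the codimension in $H$ of the non-free locus of $D(\M')$. Then $R$ and $R'$ both have leading term $\lambda t^{\ell-c}$ for an integer $\lambda>0$.
\item[(3)] Assume that $\M'$ is free and $\M$ is not. Let $c$ be the codimension in $H$ of the non-free locus of $D(\M)$. Then $R$ and $R'$ both have leading term $(-1)^c\lambda t^{\ell-c}$ for an integer $\lambda>0$.
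\end{itemize}
\end{theorem}

For $m\equiv1$, part (1) is due to Abe \cite{A1}. The number $\lambda$ is the degree of a scheme supported on the non-free locus. In contrast to (1), the $b_2$-equality cannot replace division in (2) and (3).

\begin{example}\label{ex}
(1) Let $\A'$ consist of the coordinate hyperplanes and let $H=\{x_1+\cdots+x_\ell=0\}$. Then $\A'$ is free, $\A$ is not, and $R=(-1)^{\ell-1}(t-1)$.

(2) In characteristic zero, let $\A$ be defined by
\[
w(x_1^2-w^2)(x_2^2-w^2)(x_3^2-w^2)(x_1-x_2)(x_2-x_3)(x_3+x_1)=0,
\]
and let $H=\{w=0\}$. Then $\A$ is free with exponents $(1,3,3,3)$ (see \S5), and $\chi(\A^H;t)=(t-1)(t^2-5t+7)$. So $\A^H$ is not free, while $R=t-1$ and $r_2=0$.
\end{example}

Example \ref{ex} (2) suggests that the freeness of $\A$ might be detected from a restriction that is not free. Our next theorem does this. It assumes the freeness of no member of the triple, and it is a necessary and sufficient condition.

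\begin{theorem}\label{criterion}
For non-negative integers $d_1,\ldots,d_\ell$, the following are equivalent:
\begin{itemize}
\item[(1)] $\M$ is free with exponents $(d_1,\ldots,d_\ell)$, and $r_2=0$.
\item[(2)] $\chi(\M;t)=\prod_{i=1}^\ell(t-d_i)$, and there is a graded exact sequence
\begin{equation}\label{res}
0\to\Sb(-d)\to\bigoplus_{i=1}^\ell\Sb(-d_i)\to D(\M'')\to0 .
\end{equation}
\end{itemize}
In particular, when $r_2=0$, the freeness of $\M$ is determined by $\chi(\M;t)$ and the graded Betti numbers of $D(\M'')$.
\end{theorem}

For $m\equiv1$, the implication (1)$\Rightarrow$(2) is in \cite{A3}; our contribution is the converse. The division theorem of \cite{A1} is the case in which \eqref{res} splits.

Write $\pd\M$ for the projective dimension of $D(\M)$. Since freeness means $\pd\M=0$, the best one could hope for beyond Theorem \ref{multi} is that division alone implies
\begin{equation}\label{hope}
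\pd\M=\pd\M'=\pd\M''.
\end{equation}
The last two theorems determine the values of $\pd\M$ for which this is so.

\begin{theorem}\label{pdthm}
Assume that $\chi(\M'';t)$ divides $\chi(\M;t)$ or $\chi(\M';t)$. Then \eqref{hope} holds if $\pd\M\le1$. More generally, it holds under either of the following conditions:
\begin{itemize}
\item[(a)] $\depth D(\M)_\PP\ge3$ for all primes $\PP\ni\alpha$ of $S$ of height at least four.
\item[(b)] $\depth D(\M'')_\p\ge3$ for all primes $\p$ of $\Sb$ of height at least three.
\end{itemize}
\end{theorem}

For $m\equiv1$, conditions of type (a) were introduced in \cite{A5}, where they are used to prove surjectivity of restriction maps and to compare projective dimensions. The additional ingredient here is Theorem \ref{multi}, which separates projective dimension zero from one.

\begin{theorem}\label{counter}
Let $\K$ have characteristic zero.
\begin{itemize}
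\item[(1)] For every $k\ge2$ there is a triple in $\K^{k+2}$ with $\chi(\A^H;t)\mid\chi(\A;t)$ and $(\pd\A,\pd\A',\pd\A^H)=(k,1,k-1)$.
\item[(2)] For every $k\ge4$ there is a triple with $\chi(\A^H;t)\mid\chi(\A;t)$, $\pd\A=k$ and $\pd\A^H\le2$.
\end{itemize}
\end{theorem}

The case $k=2$ of (1) has ten hyperplanes. It shows that neither $\pd\A'=1$ nor $\pd\A^H=1$ implies \eqref{hope}. By (2), division does not even bound $\pd\A$ in terms of $\pd\A^H$.

Our method is to express the remainders through the cokernels of two restriction maps on logarithmic modules of all orders. For $m\equiv1$ these maps, and the resulting identities when they are surjective, appear in \cite{A6}. When $\M$ or $\M'$ is free, the cokernels are Koszul homology modules. They then occur in so few orders that their contributions to $R$ cannot cancel.

In \S2 we fix notation and quote the results that we need. In \S3 we prove Theorems \ref{simple}--\ref{remainder}. In \S4 we prove an inequality for $r_3$ and deduce Theorem \ref{criterion}. Theorems \ref{pdthm} and \ref{counter} are proved in \S5.

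\section{Preliminaries}

We refer to \cite{OT} for arrangements and to \cite{BH} for commutative algebra. All modules are finitely generated.

Let $T$ be a polynomial ring over $\K$. A reflexive $T$-module is the intersection of its localizations at the primes of height one. It has depth at least two at every prime of height at least two, so it is free at primes of height at most two. An extension of reflexive modules is reflexive, and so is the kernel of a map from a reflexive module to a torsion-free one.

If a graded module $W$ has codimension at least $c$, then $\Ext^i_T(W,T)=0$ for $i<c$, and we put
\[
\deg_cW:=\lim_{q\to1}(1-q)^{\dim T-c}\Hilb(W;q).
\]
This is the sum of $\operatorname{length}(W_\p)\deg(T/\p)$ over the homogeneous primes $\p$ of height $c$. It is additive, non-negative, and zero exactly when $W$ has codimension greater than $c$. The zero module has infinite codimension.

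\begin{theorem}[{\cite[\S1.6]{BH}}]\label{koszul}
Let $f_1,\ldots,f_\ell\in T$ generate a proper ideal $\aa$ of height $c$. The Koszul homology $H_j(f)$ is annihilated by $\aa$ and vanishes for $j>\ell-c$. Moreover $H_0(f)=T/\aa$, and the Koszul cohomology satisfies $H^j(f)\cong H_{\ell-j}(f)$.
\end{theorem}

A \textbf{multiarrangement} is a pair $\M=(\A,m)$ with $m:\A\to\mathbb{Z}_{>0}$. A hyperplane whose multiplicity drops to zero is discarded. Put $|m|:=\sum_Lm(L)$ and
\[
D^p(\M):=\{\theta\in\textstyle\bigwedge^p\Der S\mid\theta(\alpha_L,f_2,\ldots,f_p)\in S\alpha_L^{m(L)}\ (\forall L\in\A,\ \forall f_i\in S)\},
\]
graded by polynomial degree. Freeness and exponents refer to $D(\M):=D^1(\M)$, and the exponents of a free $\M$ add up to $|m|$. The localization of $D^p(\M)$ at a prime $\PP$ depends only on the hyperplanes with $\alpha_L\in\PP$. Also $D^p(\M)$ is the double dual of $\bigwedge^pD(\M)$, because both are reflexive and they agree at primes of height one.

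Throughout, $y:=t(q-1)-1$. For a graded reflexive module $G$, let $G^p$ be the double dual of $\bigwedge^pG$, and put
\[
\psi(G):=\sum_p\Hilb(G^p;q)\,y^p .
\]

\begin{theorem}[{\cite[\S\S2--4]{ATW1}, \cite{ST}}]\label{ST}
The series $\psi(D(\M))$ is a polynomial in $q$ and $t$. The \textbf{characteristic polynomial}
\[
\chi(\M;t):=(-1)^\ell\psi(D(\M))|_{q=1}
\]
is monic of degree $\ell$, and equals $\chi(\A;t)$ when $m\equiv1$. If $\M$ is free with exponents $(d_1,\ldots,d_\ell)$, then $\chi(\M;t)=\prod_i(t-d_i)$.
\end{theorem}

We shall often use the identity
\begin{equation}\label{factor}
\frac{1+q^ay}{1-q}=1+q+\cdots+q^{a-1}-q^at\qquad(a\ge0),
\end{equation}
whose value at $q=1$ is $a-t$.

Next we recall the Euler restriction \cite{ATW2}. Let $X\in\A^H$, and choose coordinates with $\alpha=x_1$ and $X=\{x_1=x_2=0\}$. Let $\M_X=(\A_X,m_X)$ and $\M'_X$ consist of the hyperplanes containing $X$. Then $D(\M'_X)$ has a homogeneous basis $\eta,\xi,\partial_{x_3},\ldots,\partial_{x_\ell}$, with $\eta,\xi$ involving only $x_1,x_2$, such that $\alpha\eta,\xi,\partial_{x_3},\ldots,\partial_{x_\ell}$ is a basis of $D(\M_X)$. The \textbf{Euler multiplicity} is $m^*(X):=\deg\xi$.

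A bar denotes reduction modulo $\alpha$. Since $\xi/\alpha\notin D(\M'_X)$ and $\eta\notin D(\M_X)$, we have, up to non-zero scalars,
\[
\overline{\xi}=x_2^{m^*(X)}\partial_{x_2},\qquad
\overline{\alpha^{1-m(H)}\eta(\alpha)}=x_2^{b_X},\qquad
b_X:=|m_X|-m(H)-m^*(X).
\]
Let $\alpha_X\in\Sb$ define $X$ in $H$. Then $B:=\prod_{X\in\A^H}\alpha_X^{b_X}$ has degree $d-m(H)$. For $m\equiv1$ it is Terao's polynomial $B$.

\section{Proofs of the division and remainder theorems}

From now on we write
\[
M:=D(\M),\qquad M':=D(\M'),\qquad E:=D(\M''),\qquad\Mb:=M/\alpha M .
\]
If $\p$ is a prime of $\Sb$, then $\PP$ denotes its preimage in $S$.

\begin{lemma}\label{sequences}
For $0\le p\le\ell$ there are graded exact sequences
\begin{align}
&0\to M'^p(-1)\xrightarrow{\ \alpha\ }M^p\xrightarrow{\ \rho\ }E^p\to P^p\to0,\label{seq1}\\
&0\to M^p\to M'^p\xrightarrow{\ \partial\ }E^{p-1}(1-d)\to Q^p\to0.\label{seq2}
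\end{align}
The $\Sb$-modules $P^p$ and $Q^p$ have codimension at least two, and they vanish for $p=0,\ell$.
\end{lemma}

\begin{proof}
Let $\p\subset\Sb$ have height one. The hyperplanes with $\alpha_L\in\PP$ form either $\{H\}$ or some $\A_X$ with $X\in\A^H$. Hence $M'_\PP$ has a basis $\eta,\xi_2,\ldots,\xi_\ell$ with these properties:
\begin{itemize}
\item $\alpha\eta,\xi_2,\ldots,\xi_\ell$ is a basis of $M_\PP$;
\item $\overline{\xi}_2,\ldots,\overline{\xi}_\ell$ is a basis of $E_\p$;
\item $\overline{\alpha^{1-m(H)}\eta(\alpha)}=uB$ for a unit $u$ of $\Sb_\p$.
\end{itemize}
In the second case this was recalled in \S2. In the first case take $\alpha=x_1$, $\eta=\alpha^{m(H)-1}\partial_{x_1}$ and $\xi_i=\partial_{x_i}$.

Let $\iota\theta:=\theta(\alpha,-,\ldots,-)$. For $\theta\in M^p$, the reduction $\rho(\theta):=\overline{\theta}$ is a $p$-derivation of $\Sb$, because $\alpha$ divides $\iota\theta$. For $\theta\in M'^p$,
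\[
\partial\theta:=B^{-1}\,\overline{\alpha^{1-m(H)}\iota\theta}
\]
is a rational $(p-1)$-derivation of $\Sb$, because $\iota\iota\theta=0$. The map $\partial$ lowers degrees by $d-1$. By definition $\ker\rho=\alpha M'^p$ and $\ker\partial=M^p$. For a wedge product $\xi_J$ of some of the $\xi_i$ we have
\begin{equation}\label{local}
\rho(\xi_J)=\overline{\xi}_J,\quad\rho(\alpha\eta\wedge\xi_J)=0,\quad
\partial(\xi_J)=0,\quad\partial(\eta\wedge\xi_J)=u\overline{\xi}_J .
\end{equation}
So at every prime of height one, $\rho$ and $\partial$ map onto $E^p$ and $E^{p-1}$. These modules are reflexive, so they contain the global images, and the cokernels have codimension at least two.

Clearly $P^0=Q^0=P^\ell=0$. Finally $Q^\ell$ is the cokernel of a map between free $\Sb$-modules of rank one. Having codimension at least two, it is zero.
\end{proof}

Let $I:=\partial(M')$, an ideal of $\Sb$. The inclusions $\alpha M^p\subset\alpha M'^p\subset M^p\subset M'^p$ give, up to shifts, exact sequences
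\begin{align}
&0\to\partial(M'^p)\to M^p/\alpha M^p\xrightarrow{\ \rho\ }E^p,\label{seq3}\\
&0\to\rho(M^p)\to M'^p/\alpha M'^p\xrightarrow{\ \partial\ }E^{p-1}.\label{seq4}
\end{align}
For $p=1$ the first term of \eqref{seq3}, with its grading, is $I(-d)$.

The following elementary lemma turns polynomiality into a divisibility.

\begin{lemma}\label{numerical}
Let $T$ be a polynomial ring in $\ell-\varepsilon$ variables, where $\varepsilon\in\{0,1\}$. Let $W^0,\ldots,W^\ell$ be graded $T$-modules of codimension at least $c$, with $c\le\ell-\varepsilon$. Assume that
\[
\Phi:=(1-q)^{-\varepsilon}\sum_p\Hilb(W^p;q)\,y^p
\]
is a polynomial in $q$ and $t$. Then $\sum_p(\deg_cW^p)y^p=(1+y)^{\ell-c}h(y)$ for a polynomial $h$, and
\[
(-1)^{\ell+1}\Phi|_{q=1}=(-1)^{c+1}h(-1)\,t^{\ell-c}+(\text{terms of lower degree}).
\]
\end{lemma}

\begin{proof}
Write $\sum_p\Hilb(W^p;q)y^p=\sum_ja_j(q)(1+y)^j$ and $\sum_p(\deg_cW^p)y^p=\sum_jg_j(1+y)^j$. Then $(1-q)^{\ell-\varepsilon-c}a_j(q)\to g_j$ as $q\to1$. Since $1+y=-t(1-q)$, the coefficient of $(-t)^j$ in $\Phi$ is $(1-q)^{j-\varepsilon}a_j(q)$. It has no pole at $q=1$, so $g_j=0$ for $j<\ell-c$. Its value at $q=1$ is $g_{\ell-c}=h(-1)$ for $j=\ell-c$, and zero for $j>\ell-c$.
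\end{proof}

\begin{prop}\label{leading}
Assume that all $P^p$ and $Q^p$ have codimension at least $c$, where $2\le c\le\ell-1$. Then
\[
g_c(y):=\sum_p\deg_c(P^p\oplus Q^p)\,y^p=(1+y)^{\ell-c}h(y)
\]
for a polynomial $h$. Both $R$ and $R'$ equal $(-1)^{c+1}h(-1)t^{\ell-c}$ plus terms of lower degree.

In particular $r_2=\deg_2(P^1\oplus Q^1)\ge0$. If $r_2=0$, then all $P^p$ and $Q^p$ have codimension at least three.
\end{prop}

\begin{proof}
Put $P:=\sum_p\Hilb(P^p;q)y^p$ and define $Q$ in the same way. Lemma \ref{sequences} gives
\[
\psi(M)=q\psi(M')+\psi(E)-P,\qquad\psi(M')=\psi(M)+q^{d-1}y\,\psi(E)-Q .
\]
Solving these equations, we get
\[
\frac{1+q^dy}{1-q}\psi(E)-\psi(M)=\frac{P+qQ}{1-q},\qquad
\frac{1+q^{d-1}y}{1-q}\psi(E)-\psi(M')=\frac{P+Q}{1-q}.
\]
By Theorem \ref{ST} and \eqref{factor}, the left sides are polynomials. Their values at $q=1$ are $(-1)^{\ell+1}R$ and $(-1)^{\ell+1}R'$. Now apply Lemma \ref{numerical} with $\varepsilon=1$ to $P^p\oplus Q^p(-1)$ and to $P^p\oplus Q^p$.

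We may always take $c=2$. The polynomial $g_2$ involves only $y,\ldots,y^{\ell-1}$ and is divisible by $(1+y)^{\ell-2}$. Hence $g_2=ay(1+y)^{\ell-2}$ with $a=\deg_2(P^1\oplus Q^1)$, and $r_2=a$. If $a=0$, then $g_2=0$.
\end{proof}

Since $\chi(\M'';t)$ is monic of degree $\ell-1$, it follows that $R$ and $R'$ are the remainders of $\chi(\M;t)$ and $\chi(\M';t)$ on division by $\chi(\M'';t)$.

The next lemma builds a substitute for the Ziegler restriction. The proof of its second part is the standard Lefschetz-type argument, which was used for arrangements by Yoshinaga \cite{Y}.

\begin{lemma}\label{hull}
Assume that $r_2=0$.
\begin{itemize}
\item[(1)] There are a reflexive graded $\Sb$-module $N\supset\Mb$ and an exact sequence
\begin{equation}\label{seqN}
0\to\Sb(-d)\to N\to E\to0
\end{equation}
extending \eqref{seq3} for $p=1$. The quotient $C:=N/\Mb$ is an extension of $P^1$ by $Q^1(-1)$, so it has codimension at least three.
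\item[(2)] If $\p$ is a minimal prime of $C$, then $\depth M_\PP=\depth N_\p=2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Push out $0\to I(-d)\to\Mb\to\rho(M)\to0$ along $I\subset\Sb$. This gives an extension $N_0$ of $\rho(M)$ by $\Sb(-d)$, with $N_0/\Mb\cong Q^1(-1)$. As $P^1$ has codimension at least three, the map $\Ext^1_\Sb(E,\Sb)\to\Ext^1_\Sb(\rho(M),\Sb)$ is bijective. So $N_0$ is the preimage of $\rho(M)$ in an extension \eqref{seqN}, and $N/N_0\cong P^1$.

(2) Localize at $\PP$, whose height $n$ is at least four. Write $H^i$ for local cohomology at the maximal ideal. Since $C$ has finite length and $\depth N\ge2$, we have $H^1(\Mb)\cong C$ and $H^2(\Mb)\cong H^2(N)$. Since $H^1(M)=0$, we obtain an exact sequence
\[
0\to C\to H^2(M)\xrightarrow{\ \alpha\ }H^2(M)\to H^2(N).
\]
By local duality, $H^2(M)$ is dual to $\Ext_S^{n-2}(M,S)$. This module has finite length, because the reflexive module $M$ has projective dimension at most $n-3$ at every smaller prime. So $\alpha$, having a non-zero kernel on $H^2(M)$, has a non-zero cokernel. Thus $H^2(M)\ne0$ and $H^2(N)\ne0$.
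\end{proof}

\begin{lemma}\label{section}
Let $T$ and $\varepsilon$ be as in Lemma \ref{numerical}, and let $F=\bigoplus_{i=1}^\ell T(-d_i)$ with $d_i\ge0$. Let $s\in F$ have degree $d$, and assume that its coordinates generate a proper ideal $\aa$ of height $c\ge2$. Let $G$ be the double dual of $F/Ts$.
\begin{itemize}
\item[(1)] The modules $K^p:=\coker(\bigwedge^pF\to G^p)$ have codimension at least $c$.
\item[(2)] Assume that $(1-q)^{-\varepsilon}(1+q^dy)\psi(G)$ is a polynomial, with value $(-1)^\ell\varphi(t)$ at $q=1$. Then $\prod_i(t-d_i)-\varphi(t)$ has leading term $\deg_c(T/\aa)\,t^{\ell-c}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z^p\subset\bigwedge^pF$ be the kernel of $s\wedge-$, a reflexive module. The map $s\wedge-:\bigwedge^p(F/Ts)(-d)\to Z^{p+1}$ is bijective outside $V(\aa)$. Hence $G^p(-d)\cong Z^{p+1}$. So we have exact sequences
\[
0\to G^{p-1}(-d)\to\textstyle\bigwedge^pF\to G^p\to K^p\to0,
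\]
and $K^p$ is, up to shift, the Koszul cohomology $H^{p+1}(s)$. By Theorem \ref{koszul}, $K^p$ is annihilated by $\aa$ and vanishes unless $c-1\le p\le\ell-1$. Also $K^{\ell-1}\cong T/\aa$ up to shift. This proves (1).

The exact sequences give
\[
(1+q^dy)\psi(G)-\psi(F)=\sum_p\Hilb(K^p;q)y^p .
\]
By \eqref{factor}, $(1-q)^{-\varepsilon}\psi(F)=\prod_i\frac{1+q^{d_i}y}{1-q}$ is a polynomial with value $\prod_i(d_i-t)$ at $q=1$. So Lemma \ref{numerical} applies to the $K^p$, and $(-1)^{\ell+1}\Phi|_{q=1}=\prod_i(t-d_i)-\varphi(t)$. The polynomial $\sum_p(\deg_cK^p)y^p$ involves only the $\ell-c+1$ powers $y^{c-1},\ldots,y^{\ell-1}$, and it is divisible by $(1+y)^{\ell-c}$. Therefore $h(y)=\deg_c(T/\aa)\,y^{c-1}$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{remainder}]
(2) Let $M$ be free and put $F:=\Mb$. The middle term of \eqref{seq3} is the free module $\bigwedge^pF$, so $\partial(M'^p)$ is reflexive. It agrees with $E^{p-1}$ at primes of height one. Hence
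\begin{equation}\label{Qzero}
Q^p=0\quad\text{for all $p$, whenever $M$ is free.}
\end{equation}
Choose $\theta\in M'$ of degree $d-1$ with $\partial\theta=1$, and let $f_1,\ldots,f_\ell\in S$ be the coordinates of $\alpha\theta$ in a homogeneous basis of $M$. By \eqref{seq2}, $M'$ is generated by $M$ and $\theta$, with a single relation whose coefficients are $f_1,\ldots,f_\ell,-\alpha$. So the non-free locus of $M'$ is $V(\aa)\subset H$, where $\aa:=(\overline{f}_1,\ldots,\overline{f}_\ell)$. (For $m\equiv1$, this ideal corresponds to the residue ideal studied by Abe and Murai \cite{AM}.) If $M'$ is not free, then $\aa$ is proper of height $c$, and $c\ge2$ because $M'$ is reflexive.

Let $s\in F$ be the class of $\alpha\theta$. By \eqref{seq3} we have $\rho(M)=F/\Sb s$, whose double dual is $E$. Thus Lemma \ref{section} applies with $T=\Sb$, $G=E$ and $K^p=P^p$. Here $\varphi(t)=(t-d)\chi(\M'';t)$, and $\prod_i(t-d_i)=\chi(\M;t)$. So $R$ has leading term $\deg_c(\Sb/\aa)t^{\ell-c}$. All $P^p$ and $Q^p$ have codimension at least $c$, so $R'$ has the same leading term by Proposition \ref{leading}.

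(3) Let $M'$ be free and put $F':=M'/\alpha M'$. By \eqref{seq4}, $\rho(M^p)$ is reflexive, so $P^p=0$ for all $p$. The map $\partial$ induces $\sigma:F'\to\Sb$ with image $I$, and $I$ lies in no prime of height one. By \eqref{seq2}, $M_\PP$ is free if and only if $I_\p$ has projective dimension at most one over $S_\PP$. This means that $I_\p$ is principal, that is, $I_\p=\Sb_\p$. So the non-free locus of $M$ is $V(I)$, and $I$ is proper of height $c\ge2$.

By \eqref{seq4}, each $E^p$ is identified with $\ker\partial\subset\bigwedge^pF'$. By \eqref{local}, this identifies $\partial:\bigwedge^pF'\to E^{p-1}\subset\bigwedge^{p-1}F'$ with contraction by $\sigma$. Hence $Q^p$ is, up to shift, the Koszul homology $H_{p-1}(\sigma)$. By Theorem \ref{koszul}, all $Q^p$ have codimension at least $c$, and $g_c$ involves only $y,\ldots,y^{\ell-c+1}$. As $g_c$ is divisible by $(1+y)^{\ell-c}$, we get $h(y)=\deg_c(\Sb/I)\,y$. Proposition \ref{leading} now gives the assertion.

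(1) The first sentence is contained in Proposition \ref{leading}. Let $E$ be free and $r_2=0$. Then $N\cong E\oplus\Sb(-d)$ is free, so $C=0$ by Lemma \ref{hull} (2). Thus $\Mb=N$ is free, and so is $M$. Its exponents are those of $E$ together with $d$. Hence $R=0$, and $M'$ is free by (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{simple} and \ref{multi}]
By assumption $R=0$ or $R'=0$. If $\M''$ is free, apply Theorem \ref{remainder} (1). If one of $\M$, $\M'$ is free, then so is the other by Theorem \ref{remainder} (2) and (3). In that case \eqref{Qzero} shows that $\partial$ induces a surjection $M'/\alpha M'\to\Sb$. Its kernel $\rho(M)$ is free by \eqref{seq4}, so $E=\rho(M)$ is free. Theorem \ref{simple} is the case $m\equiv1$.
\end{proof}

\section{Non-free restrictions}

When $r_2=0$, the next coefficient $r_3$ can have either sign, as Example \ref{ex} shows for $\ell=4$. It does have an upper bound that depends only on the restriction. Related formulas, which express such a coefficient through lengths of modules, are found in \cite{DS,Sch}.

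\begin{prop}\label{b3}
Assume that $r_2=0$, and let $C$ be as in Lemma \ref{hull}. Then
\[
r_3+\deg_3C\le\deg_3\Ext^1_\Sb(E,\Sb).
\]
\end{prop}

\begin{proof}
If $\ell=3$, then all $P^p$ and $Q^p$ vanish, and every term is zero. Let $\ell\ge4$. The polynomial $g_3$ of Proposition \ref{leading} involves only $y,\ldots,y^{\ell-1}$. So $g_3=(1+y)^{\ell-3}y(a+by)$ with
\[
a=\deg_3(P^1\oplus Q^1)=\deg_3C,\qquad b=\deg_3(P^{\ell-1}\oplus Q^{\ell-1}),
\]
and $r_3=b-a$. It remains to show that $b\le\deg_3\Ext^1_\Sb(E,\Sb)$. We omit shifts, and write $(-)^\vee$ for the dual over $\Sb$.

The wedge product $M\times M^{\ell-1}\to M^\ell\cong S$ identifies $M^{\ell-1}$ with $\Hom_S(M,S)$. Put $\Lambda:=M^{\ell-1}/\alpha M^{\ell-1}$ and $W:=\Ext^1_S(M,S)$. Since $C$ has codimension at least three, we have
\[
\Ext^i_S(M,\Sb)=\Ext^i_\Sb(\Mb,\Sb)=\Ext^i_\Sb(N,\Sb)\qquad(i=0,1).
\]
Applying $\Hom_S(M,-)$ to $0\to S\to S\to\Sb\to0$ therefore gives
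\[
0\to\Lambda\to N^\vee\to W\xrightarrow{\ \alpha\ }W\to\Ext^1_\Sb(N,\Sb).
\]
The last module has codimension at least three, as $N$ is reflexive. So at a prime of $\Sb$ of height at most three, $W/\alpha W$ has finite length and $W$ has dimension at most one. There the kernel of $\alpha$ has length at most that of its cokernel, the difference being a multiplicity. Hence $N^\vee/\Lambda$ has codimension at least three, and
\begin{equation}\label{est1}
\deg_3(N^\vee/\Lambda)\le\deg_3\Ext^1_\Sb(N,\Sb).
\end{equation}

Dualizing \eqref{seqN} gives
\begin{equation}\label{est2}
0\to E^\vee\to N^\vee\xrightarrow{\ \ev\ }\Sb\to\Ext^1_\Sb(E,\Sb)\to\Ext^1_\Sb(N,\Sb)\to0 .
\end{equation}
We compare $\ev|_\Lambda$ with $\rho:\Lambda\to E^{\ell-1}\cong\Sb$. At a prime of height one, in the notation of \eqref{local}, the element $1\in\Sb$ maps to $u^{-1}\alpha\eta\in N$. So both maps kill every $\alpha\eta\wedge\xi_J$, and both send $\xi_2\wedge\cdots\wedge\xi_\ell$ to a unit. Their ratio is a rational function that is a unit at all primes of height one, hence a non-zero scalar. It follows that
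\[
\Sb/\ev(\Lambda)\cong P^{\ell-1},\qquad\Lambda\cap E^\vee\cong\partial(M'^{\ell-1}),
\]
the latter by \eqref{seq3}. Now $E^\vee/(\Lambda\cap E^\vee)$ embeds in $N^\vee/\Lambda$. So $E^\vee$ is the double dual of $\partial(M'^{\ell-1})$, as is $E^{\ell-2}$, and this quotient is $Q^{\ell-1}$. We obtain an exact sequence
\[
0\to Q^{\ell-1}\to N^\vee/\Lambda\to P^{\ell-1}\to\coker(\ev)\to0 .
\]
With \eqref{est1} and \eqref{est2} it yields
\[
b=\deg_3(N^\vee/\Lambda)+\deg_3\coker(\ev)\le\deg_3\Ext^1_\Sb(E,\Sb).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (1). Then $C=0$ by Lemma \ref{hull} (2), so \eqref{seqN} is the required sequence. The formula for $\chi(\M;t)$ is in Theorem \ref{ST}.

Assume (2). Let $F$ be the middle term of \eqref{res}, let $s\in F$ be the image of $1$, and let $\aa$ be the ideal of its coordinates. If $\aa=\Sb$, then $E$ is free and $R=0$, so Theorem \ref{multi} applies. Let $\aa$ be proper. Since $E$ is reflexive, \eqref{res} splits at primes of height at most two. So $\aa$ has height $c\ge3$. By Lemma \ref{section} with $T=\Sb$ and $G=E$, the leading term of $R$ is $\deg_c(\Sb/\aa)t^{\ell-c}$. Since $\Ext^1_\Sb(E,\Sb(-d))\cong\Sb/\aa$, this gives
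\[
r_2=0,\qquad r_3=\deg_3\Ext^1_\Sb(E,\Sb).
\]
By Proposition \ref{b3}, $C$ has codimension at least four. By \eqref{res} and \eqref{seqN} we have $\pd N\le1$, so $N$ has depth at least three at primes of height at least four. Lemma \ref{hull} (2) now shows that $C=0$, that is, $\Mb=N$.

The degree zero part of $\Ext^1_\Sb(E,\Sb(-d))$ is spanned by the class of \eqref{res}. If the class of \eqref{seqN} is non-zero, then $\Mb\cong F$, and (1) follows.

Suppose that this class is zero. Then $\Mb\cong E\oplus\Sb(-d)$. The modules $M$ over $S$ and $\Mb$ over $\Sb$ have the same graded Betti numbers, so $M$ has a minimal free resolution
\[
0\to S(-d)\to\widetilde F\oplus S(-d)\to M\to0,\qquad\widetilde F:=\bigoplus_{i=1}^\ell S(-d_i).
\]
The component $S(-d)\to S(-d)$ is a constant, so it is zero by minimality. Hence $M\cong G\oplus S(-d)$ with $G=\widetilde F/S\tilde s$, where the coordinates of $\tilde s$ generate a proper ideal. This ideal has height at least three, since $G$ is reflexive. From $M^p\cong G^p\oplus G^{p-1}(-d)$ we get $\psi(M)=(1+q^dy)\psi(G)$. Lemma \ref{section} with $T=S$ then shows that $\chi(\M;t)\ne\prod_i(t-d_i)$, contrary to (2).
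\end{proof}

\section{Application to projective dimensions}

\begin{proof}[Proof of Theorem \ref{pdthm}]
If $\pd\M\le1$, then (a) holds. We have $r_2=0$, and by \eqref{seqN} condition (b) passes from $E$ to $N$. So under (a) or (b), Lemma \ref{hull} gives $C=0$, and hence $P^1=Q^1=0$. We obtain exact sequences
\[
0\to\Sb(-d)\to\Mb\to E\to0,\qquad0\to M\to M'\to\Sb(1-d)\to0 .
\]
For $i\ge2$ they show that
\[
\Ext^i_\Sb(E,\K)\cong\Ext^i_\Sb(\Mb,\K)\cong\Ext^i_S(M,\K)\cong\Ext^i_S(M',\K).
\]
This proves \eqref{hope} when none of the three modules is free. The remaining case is Theorem \ref{multi}.
\end{proof}

For the rest of the paper $\K$ has characteristic zero. Our examples get their divisibility from the following form of Stanley's modular factorization \cite{St}.

\begin{lemma}\label{modular}
Let $\pi:V\to U$ be a linear surjection, $\Zc$ an arrangement in $U$, and $\C$ an arrangement in $V$. Assume that $\pi$ maps every intersection of members of $\C$ either onto $U$ or into a member of $\Zc$. Then
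\[
\chi(\pi^{-1}\Zc\cup\C;t)=\gamma(t)\chi(\Zc;t),
\]
where the polynomial $\gamma$ depends only on $\C$ and $\pi$.
\end{lemma}

\begin{proof}
Use Whitney's formula $\chi(\A;t)=\sum_{\mathcal S\subset\A}(-1)^{|\mathcal S|}t^{\dim\cap\mathcal S}$. Fix $\mathcal S_0\subset\C$ with intersection $X$, and sum over the subsets of $\pi^{-1}\Zc$. If $\pi(X)$ lies in a member of $\Zc$, the terms cancel in pairs. If $\pi(X)=U$, they add up to $(-1)^{|\mathcal S_0|}t^{\dim X-\dim U}\chi(\Zc;t)$.
\end{proof}

Let $n\ge3$, and take coordinates $x_1,\ldots,x_n,w$ on $\K^{n+1}$. Put $\beta_j:=x_{j+1}-x_j$ for $j<n$ and $\beta_n:=-x_1-x_n$. Let $\B_n$ be the arrangement defined by the $3n$ forms $x_i\pm w$ and $\beta_j$. The arrangement $\B_n\cup\{w=0\}$ belongs to DiPasquale's examples of free arrangements with non-free restrictions (\cite{D}; see also \cite[\S3]{A3}). We recall why it is free. It has the logarithmic derivations
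\[
\theta_j:=\beta_j\Bigl(\sum_{i\le j}(x_i^2-w^2)\partial_{x_i}-\sum_{i>j}(x_i^2-w^2)\partial_{x_i}\Bigr)\qquad(1\le j\le n).
\]
These and the Euler derivation $\theta_E$ are independent over $S$, and their degrees add up to $3n+1$. So they form a basis by Saito's criterion.

The restriction to $w=0$ has $2n$ hyperplanes. Thus \eqref{seq2} and \eqref{Qzero} give
\[
0\to D(\B_n\cup\{w=0\})\to D(\B_n)\to(S/(w))(-n)\to0 .
\]
Consequently
\begin{equation}\label{Bn}
\pd\B_n\le1,\qquad D(\B_n)_2=S_1\theta_E .
\end{equation}

Put $u_1:=x_1-w$ and $u_2:=x_2-w$. The three hyperplanes $u_1=0$, $u_2=0$, $u_1=u_2$ belong to $\B_n$. We call them, and the corresponding lines in the $(u_1,u_2)$-plane, \textbf{special}. Let $\C_n$ be the rest of $\B_n$. For a derivation $\theta$ tangent to the special hyperplanes, there are unique polynomials $a$ and $\omega(\theta)$ with
\begin{equation}\label{omega}
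\theta(u_i)=au_i+\omega(\theta)u_i^2\qquad(i=1,2).
\end{equation}
The map $\omega$ is $S$-linear and lowers degrees by two. A direct computation gives
\begin{equation}\label{values}
\omega(\theta_E)=0,\qquad\omega(\theta_1)=-(x_1+x_2+2w),\qquad\omega(\theta_j)=\beta_j\quad(j\ge2).
\end{equation}
By \eqref{Bn}, the ideal $\omega(D(\B_n))$ is proper.

\begin{lemma}\label{graph}
The map $\pi=(u_1,u_2)$ sends every intersection $X$ of members of $\C_n$ either onto $\K^2$ or into a special line.
\end{lemma}

\begin{proof}
Each chosen member of $\C_n$ is defined by the sum or the difference of two variables. Regard these as the edges of a graph on the variables. The space $X$ has a basis of vectors, each equal to $\pm1$ on one connected component and to $0$ elsewhere. Every component that is a tree contributes such a vector. All edges that avoid $w$ lie on the path $x_2,x_3,\ldots,x_n,x_1$.

Suppose that $\pi(X)$ is a non-special line. On some basis vector the variables $x_1,x_2,w$ then take distinct values, namely $0,1,-1$ in some order. The variable with value $0$ is not in the component of the other two. If it is $x_1$ or $x_2$, its component avoids $w$ and so is a path. If it is $w$, then the component of $x_1$ and $x_2$ contains every $x_i$, so $w$ is isolated. In both cases $X$ contains a vector on which exactly one of $x_1,x_2,w$ is non-zero. Its image spans a special line, a contradiction.
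\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (1)]
Let $n=k+1$, $\A'=\B_n$ and $\alpha=u_1-2u_2$. By Lemmas \ref{modular} and \ref{graph},
\[
\chi(\A';t)=(t-1)(t-2)\gamma(t),\qquad\chi(\A;t)=(t-1)(t-3)\gamma(t).
\]
Hence $\chi(\A;t)=(t-3)\chi(\A^H;t)$, so $R=0$ and $d=3$. The polynomial $B$ has degree two, and $b_X=2$ for $X=\{u_1=u_2=0\}$. So we may take $B=\overline{u}_2^2$. By \eqref{omega} we get $\partial\theta=2\,\overline{\omega(\theta)}$ for $\theta\in M'$.

The forms $\alpha$, $x_1+x_2+2w$, $\beta_2,\ldots,\beta_n$ are linearly independent. By \eqref{values}, the proper ideal $I$ is therefore the homogeneous maximal ideal of $\Sb$. Thus $\pd_\Sb I=n-1$ and $\pd_SI=n$. Since $\pd M'\le1$, the sequences
\[
0\to M\to M'\to I(-2)\to0,\qquad0\to\rho(M)\to M'/\alpha M'\to I(-2)\to0
\]
give $\pd_SM=n-1$ and $\pd_\Sb\rho(M)=n-2$. In particular $\A$ is not free, so $\pd\A'=1$ by Theorem \ref{simple}.

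It remains to show that $\rho(M)=E$. A minimal prime $\p$ of $P^1$ would have height at least three, and $\rho(M)_\p$ would have depth one. But at $\p$ the module $M'/\alpha M'$ has depth at least two and $I$ has depth at least one. So $\rho(M)_\p$ has depth at least two. Hence $P^1=0$ and $\pd\A^H=n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (2)]
We glue copies of $\B_3$ along their special hyperplanes. The derivation
\[
\theta_0:=x_1x_2x_3\partial_w+w(x_2x_3\partial_{x_1}+x_1x_3\partial_{x_2}+x_1x_2\partial_{x_3})
\]
lies in $D(\B_3)$, and $\omega(\theta_0)=x_3$. Together with \eqref{values}, this shows that $\omega(D(\B_3))$ is the maximal ideal $(u_1,u_2,w,x_3)$. We use $u_1,u_2,w,x_3$ as coordinates.

Put $\nu:=k-2\ge2$. Let $\Zc$ be an arrangement that contains the special hyperplanes, in a space with coordinates $u_1,u_2$ and possibly one more coordinate $v$. Take new variables $w^{(i)},x_3^{(i)}$ for $1\le i\le\nu$. Let $\Zc[\nu]$ be the union of $\Zc$ and $\nu$ copies of $\C_3$, the $i$-th one written in $u_1,u_2,w^{(i)},x_3^{(i)}$. Let $T$ be the polynomial ring in all these variables, and put
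\[
\mm_i:=(u_1,u_2,w^{(i)},x_3^{(i)})T,\qquad
\bb:=\bigcap_i\mm_i=(u_1,u_2)+\prod_i(w^{(i)},x_3^{(i)}).
\]
The product is a tensor product over $\K$ of $\nu$ ideals of projective dimension one. Hence $\pd_TT/\bb=\nu+3$.

Forgetting the components along the new variables maps $D(\Zc[\nu])$ to $D(\Zc)\otimes T$. The conditions imposed by the different copies involve disjoint sets of these components. By \eqref{omega}, and since $\theta_E\in D(\B_3)$, the conditions of the $i$-th copy can be met for a given $\theta\in D(\Zc)\otimes T$ if and only if $\omega(\theta)\in\mm_i$. So we have an exact sequence
\begin{equation}\label{glue}
0\to\Gamma\to D(\Zc[\nu])\to\Lambda_\Zc\to0,\qquad
\Lambda_\Zc:=\{\theta\in D(\Zc)\otimes T\mid\omega(\theta)\in\bb\}.
\end{equation}
Here $\Gamma$ is a direct sum of $\nu$ base changes of $\{\theta\in D(\B_3)\mid\theta(u_1)=\theta(u_2)=0\}$. That module is reflexive over a polynomial ring in four variables, so $\pd\Gamma\le2$.

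Now let $\Zc$ be defined by
\[
u_1u_2(u_1-u_2)\,v(v-u_1)(v-u_2)(v-u_1-u_2)=0,
\]
let $H=\{v=u_1+u_2\}$, and let $\A:=\Zc[\nu]$. The deletion $\Zc'$ is the braid arrangement, with $\chi(\Zc';t)=(t-1)(t-2)(t-3)$. The restriction $\Zc^H$ consists of four lines, so $\chi(\Zc;t)=(t-1)(t-3)^2$ and $\Zc$ is free by Theorem \ref{simple}.

By Lemma \ref{graph}, the union of the $\nu$ copies of $\C_3$ satisfies the hypothesis of Lemma \ref{modular} for both $\Zc$ and $\Zc'$. Hence $\chi(\A;t)=\gamma(t)\chi(\Zc;t)$ and $\chi(\A';t)=\gamma(t)\chi(\Zc';t)$ with the same $\gamma$. It follows that $\chi(\A;t)=(t-3)\chi(\A^H;t)$.

We have $\A^H=\Zc^H[\nu]$. The module $D(\Zc^H)$ has a basis consisting of the Euler derivation and a cubic derivation, so $\omega$ maps it into $(u_1,u_2)\subset\bb$. Hence $\Lambda_{\Zc^H}$ is free, and \eqref{glue} gives $\pd\A^H\le2$.

On the other hand, $D(\Zc)$ contains $v(v-u_1)(v-u_2)(v-u_1-u_2)(u_1^2\partial_{u_1}+u_2^2\partial_{u_2})$. So the image of the homogeneous ideal $\omega(D(\Zc))$ in $\K[v]$ is non-zero, say $(v^e)$. As $v$ is a non-zero-divisor modulo $\bb$, we get
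\[
(D(\Zc)\otimes T)/\Lambda_\Zc\cong v^e(T/\bb)\cong T/\bb
\]
up to shifts. Thus $\pd\Lambda_\Zc=\nu+2\ge4$. Since $\pd\Gamma\le2$, the sequence \eqref{glue} gives $\pd\A=\nu+2=k$.
\end{proof}

These examples leave two finer comparisons undecided.

\begin{problem}
Assume that $\chi(\A^H;t)$ divides $\chi(\A;t)$.
\begin{itemize}
\item[(1)] Is $\pd\A^H\le\pd\A$?
\item[(2)] If $\pd\A^H=1$, is $\pd\A$ bounded independently of $\ell$?
\end{itemize}
\end{problem}

\end{document}
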